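\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\let\rho=\varrho

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title[Normal trees of matroids]{Normal trees of matroids: the forbidden minors for bounded branch-depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowler and Reich proposed a common notion of normal tree for graphs, directed graphs, hypergraphs and finitary matroids, and asked for a characterisation via forbidden minors. We observe that for matroids their trees are always locally finite. Retaining only the separation properties of normal trees of bounded height leads to the branch-depth of DeVos, Kwon and Oum.

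We prove that a class of matroids has bounded branch-depth if and only if it excludes, for some $n$, both the cycle matroid of the fan $F_n$ and the uniform matroid $U_{n,2n}$ as minors. For finite matroids this is the conjecture of DeVos, Kwon and Oum. The characterisation needs no representability assumption and holds for all infinite matroids as well.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{normal spanning tree} arranges the elements of a connected structure in a rooted tree that displays how the structure falls apart when elements are removed. The undirected graphs with such a tree were characterised by Jung~\cite{jung} and, via forbidden minors, by Pitz~\cite{pitz}. Bowler and Reich~\cite{con1,con2} carried the concept over to \emph{connectoids}, gave several criteria for existence, and asked for a characterisation via forbidden minors.

Finitary matroids are among their intended applications. For a connected finitary matroid $M$ their definition amounts to the following. A normal spanning tree of $M$ is a rooted tree on $E(M)$ such that, for every $t$, the up-closure of $t$ is a component of the matroid obtained by deleting all elements strictly below $t$. This notion takes only deletion into account, and that makes it very restrictive:

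\begin{prop}\label{prop:locfin}
Every normal spanning tree of a connected finitary matroid $M$ is locally finite. Thus $M$ has a normal spanning tree if and only if it is countable, and it has one of finite height if and only if it is finite.
\end{prop}

For example, the graph $K_{2,\aleph_1}$ has a normal spanning tree of finite height, while its cycle matroid has no normal spanning tree at all.

We therefore keep only the separations that a normal tree displays. Let $\lambda$ be the connectivity function of a matroid $M$ on $E$. If $M$ is finite, then $\lambda(X)=r(X)+r(E\setminus X)-r(E)$; the infinite case is recalled in Section~\ref{sec:infinite}. A \emph{$d$-decomposition} of $M$ is a sequence $\cP_0,\dots,\cP_d$ of partitions of $E$, each refining the previous one, such that
\begin{itemize}
\item $\cP_0$ has a single part and $\cP_d$ consists of singletons, and
\item $\lambda(X)\le d$ whenever $X$ is a union of parts of $\cP_j$ that lie in a common part of $\cP_{j-1}$.
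\end{itemize}
A normal spanning tree whose branches have at most $d$ elements gives a $d$-decomposition: split the up-closure of each $t$ into $\{t\}$ and the up-closures of its children. The least $d$ for which $M$ has a $d$-decomposition is the \emph{branch-depth} of $M$. This parameter was introduced for finite matroids by DeVos, Kwon and Oum~\cite{dko} as the counterpart of tree-depth; our partitions are the levels of their decomposition tree. It is invariant under duality and does not increase under taking minors.

In this paper we determine the forbidden minors for bounded branch-depth. In graphs, the only obstructions to normal spanning trees of bounded height are long paths. The \emph{fan} $F_n$ is obtained from a path on $n$ vertices by joining a new vertex to all of its vertices. We write $M(F_n)$ for its cycle matroid, and $U_{n,2n}$ for the uniform matroid of rank $n$ on $2n$ elements.

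\begin{thm}\label{thm:main}
The following are equivalent for every class of matroids, finite or infinite:
\begin{enumerate}[label=(\arabic*)]
\item\label{main1} the class has bounded branch-depth, and
\item\label{main2} there is $n\in\NN$ such that no matroid in the class has a minor isomorphic to $M(F_n)$ or to $U_{n,2n}$.
\end{enumerate}
\end{thm}

For finite matroids this was conjectured by DeVos, Kwon and Oum~\cite{dko}. Kwon, McCarty, Oum and Wollan~\cite{kmow} proved the binary case. The closest earlier work is due to Gollin, Hendrey, Mayhew and Oum~\cite{ghmo}, who proved the conjecture for matroids of bounded branch-width. They deduced it for quasi-graphic matroids and, using the grid theorem of Geelen, Gerards and Whittle~\cite{ggw}, for matroids representable over a fixed finite field. As far as we know, it has remained open even for matroids representable over the reals.

What was missing is the case of large branch-width, and this is our main contribution:

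\begin{thm}\label{thm:width}
For every $n\in\NN$ there is $w\in\NN$ such that every finite matroid of branch-width at least $w$ has a minor isomorphic to $M(F_n)$ or to $U_{n,2n}$.
\end{thm}

Theorem~\ref{thm:width} would follow from the grid conjecture of Johnson, Robertson and Seymour for general matroids (see~\cite{icm}). Our proof uses no grid theorem. It fixes a base and treats the matroid like a matrix, as in Schrijver's linking systems~\cite{schrijver}. We first show that, in the absence of large fans, connectivity is witnessed by submatrices of bounded size. For this we use the blocking sequences of Geelen, Gerards and Kapoor~\cite{ggk}. We then make the witnesses homogeneous by Ramsey's theorem and separate them from each other by a single pivot. Whatever connects them afterwards yields a long fan. The idea of separating a homogeneous sequence by a modification of low rank comes from the work of Dreier, M\"ahlmann, Siebertz and Toru\'nczyk~\cite{dmst} on flip-flatness of graphs, which M\"ahlmann~\cite{maehlmann} applied to shrub-depth.

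We obtain no useful bound on $w$. Our results also say nothing about trees of unbounded height, or about connectoids that do not come from matroids.

Section~\ref{sec:prelims} sets up the language of matrices. Section~\ref{sec:homogeneous} bounds the rank of homogeneous sequences, and Section~\ref{sec:witness} provides the small witnesses. We prove Theorem~\ref{thm:width} in Section~\ref{sec:width}, and Theorem~\ref{thm:main} and Proposition~\ref{prop:locfin} in Section~\ref{sec:infinite}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelims}

Our matroid terminology is that of Oxley~\cite{oxley}, and all matroids are finite until Section~\ref{sec:infinite}. We write $[k]:=\{1,\dots,k\}$, and we abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ by $X+x$ and $X-x$. For disjoint sets $X,Y\subseteq E(M)$ let
\[
\kappa_M(X,Y):=\min\{\lambda(P)\colon X\subseteq P\subseteq E(M)\setminus Y\}.
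\]
Neither $\lambda$ nor $\kappa$ increases under taking minors. The \emph{branch-width} of $M$ is the least $w$ for which some subcubic tree with leaf set $E(M)$ has the property that each of its edges displays a set of connectivity at most $w$.

We rely on three known theorems.

\begin{thm}[Gollin, Hendrey, Mayhew and Oum~\cite{ghmo}]\label{thm:ghmo}
For all $n,w\in\NN$ there is $d\in\NN$ such that every matroid of branch-width at most $w$ without an $M(F_n)$-minor has branch-depth at most $d$.
\end{thm}

\begin{thm}[Oum and Seymour~\cite{os}]\label{thm:linked}
For every $N\in\NN$, every matroid $M$ of sufficiently large branch-width has a set $Z$ of $N$ elements such that $\lambda(P)\ge\min\{|Z\cap P|,|Z\setminus P|\}$ for every $P\subseteq E(M)$.
\end{thm}

\begin{thm}[Tutte~\cite{tutte}]\label{thm:tutte}
For all disjoint $X,Y\subseteq E(M)$ there is a minor of $M$ on $X\cup Y$ in which $X$ has connectivity $\kappa_M(X,Y)$.
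\end{thm}

\subsection{The matrix of a matroid}
Let $B$ be a base of a matroid $M$ on $E$. We call the elements of $B$ \emph{rows} and all other elements \emph{columns}. For a set $R$ of rows and a set $C$ of columns let
\[
\rho(R,C):=r_{M/(B\setminus R)}(C).
\]
The rows, the columns and the function $\rho$ form the \emph{matrix} of $M$ with respect to $B$. If $M$ is represented by $[I\mid A]$, then $\rho(R,C)$ is the rank of the corresponding submatrix of $A$, but we do not assume that a representation exists.

We call $(R,C)$ \emph{non-singular} if $|R|=|C|=\rho(R,C)$, which holds if and only if $(B\setminus R)\cup C$ is a base. So the matrix determines $M$. The matrix of $M^*$ with respect to $E\setminus B$ is obtained by exchanging rows and columns. The \emph{submatrix} on a set $X\subseteq E$ is the matrix of the minor
\[
M_B[X]:=M/(B\setminus X)\setminus(E\setminus(B\cup X))
\]
with respect to its base $B\cap X$. Every minor of $M$, with any of its bases, arises in this way for a suitable $B$.

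A row $b$ and a column $e$ are \emph{adjacent} if $\rho(\{b\},\{e\})=1$. This defines the \emph{fundamental graph} of the matrix. \emph{Pivoting} on a non-singular pair $(R_0,C_0)$ means passing to the matrix of $M$ with respect to the base $(B\setminus R_0)\cup C_0$.

\begin{prop}\label{prop:matrix}
The matrix of a matroid has the following properties.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} The functions $\rho(R,\cdot)$ and $\rho(\cdot,C)$ are rank functions of matroids. The pair $(R,C)$ contains a non-singular pair of size $j$ if and only if $j\le\rho(R,C)$.
\item\label{M2} If a column $e$ has no neighbour in $R$, then $\rho(R,C+e)=\rho(R,C)$. If moreover the row $b$ is adjacent to $e$, then $\rho(R+b,C+e)=\rho(R,C)+1$. The same holds with rows and columns exchanged.
\item\label{M3} For disjoint $P,Q\subseteq E$, the connectivity of $P$ in $M_B[P\cup Q]$ is
\[
\lambda(P,Q):=\rho(P\cap B,Q\setminus B)+\rho(Q\cap B,P\setminus B).
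\]
\item\label{M4} Let $\rho'$ be obtained by pivoting on $(R_0,C_0)$. For sets $R$ of rows and $C$ of columns that avoid $R_0\cup C_0$ we have
\[
\rho'(R,C)=\rho(R_0\cup R,C_0\cup C)-|R_0|.
\]
Every $u\in R_0$ becomes a column, and it is adjacent to $b\in B\setminus R_0$ if and only if $(R_0-u+b,C_0)$ was non-singular.
\end{enumerate}
\end{prop}

\begin{proof}
The function $\rho(R,\cdot)$ is a rank function by definition, and $\rho(\cdot,C)$ is one by duality. If $j\le\rho(R,C)$, choose $j$ columns $C'\subseteq C$ that are independent for $\rho(R,\cdot)$, and then a base of $R$ for $\rho(\cdot,C')$. This proves \ref{M1}.

In \ref{M2}, the element $e$ is a loop of $M/(B\setminus R)$ and is parallel to $b$ in $M/(B\setminus(R+b))$. For \ref{M3}, note that $P$ has rank $|P\cap B|+\rho(Q\cap B,P\setminus B)$ in $M_B[P\cup Q]$, and likewise for $Q$. Finally, \ref{M4} follows by substituting the new base into $\rho(R,C)=r((B\setminus R)\cup C)-|B\setminus R|$.
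\end{proof}

By \ref{M1}, the functions $\rho$ and $\lambda$ are monotone and subadditive in each argument, and adding one element increases them by at most one.

A sequence $(b_1,e_1),\dots,(b_k,e_k)$ of pairs of rows and columns is \emph{triangular} if each $b_i$ is adjacent to $e_i$ and to no $e_j$ with $j>i$. By \ref{M2}, its rows and columns form a non-singular pair.

\subsection{The class $\cM$}
From now on we fix $n\ge2$. Let $\cM$ be the class of finite matroids that have no $U_{n,2n}$-minor and none of whose fundamental graphs contains an induced path on $2n$ vertices. All constants below may depend on $n$.

\begin{prop}\label{prop:class}
The class $\cM$ is closed under minors and duality. It contains every finite matroid that has neither $M(F_n)$ nor $U_{n,2n}$ as a minor, and no member of $\cM$ has an $M(F_{n+1})$-minor.
\end{prop}

\begin{proof}
The fundamental graphs of minors of $M$ are induced subgraphs of fundamental graphs of $M$, and $U_{n,2n}$ is self-dual. This gives the first assertion.

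The edges at the added vertex of $F_k$ form a base of $M(F_k)$ whose fundamental graph is a path with $k$ rows and $k-1$ columns. This gives the last assertion. Conversely, a matrix whose fundamental graph is a forest is determined by that graph: each nonempty submatrix has an element with at most one neighbour in it, so \ref{M2} computes $\rho$ recursively. An induced path on $2n$ vertices contains a subpath with $n$ rows and $n-1$ columns, and hence yields an $M(F_n)$-minor.
\end{proof}

An \emph{$\cM$-matrix} is a possibly infinite set of rows and columns, with a function $\rho$ on pairs of finite sets, all of whose finite submatrices are matrices of matroids in $\cM$. Exchanging rows and columns, or pivoting on a finite non-singular pair, turns an $\cM$-matrix into an $\cM$-matrix.

\subsection{Homogeneous arrays}
Let $k,s\in\NN$ and let $L$ be a linearly ordered set. An \emph{array} over $L$ consists of an $\cM$-matrix together with elements $w_1(I),\dots,w_s(I)$ of it, not necessarily distinct, for every $k$-element set $I\subseteq L$. It is \emph{homogeneous} if for every order isomorphism $\varphi\colon J\to J'$ between finite subsets of $L$, the assignment $w_a(I)\mapsto w_a(\varphi(I))$ for $I\subseteq J$ is a well-defined isomorphism of submatrices. For $k=1$ we speak of a \emph{homogeneous sequence}.

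We use the standard construction of Ehrenfeucht and Mostowski~\cite{em}.

\begin{prop}\label{prop:homogenise}
Suppose that $k$ and $s$ are fixed and that an array over $[N]$ is given for every $N\in\NN$. Then there is a homogeneous array over $\QQ$ whose restriction to any finite set of indices is isomorphic, as a labelled array, to a restriction of one of the given arrays.
\end{prop}

\begin{proof}
For each $j$ there are only finitely many labelled isomorphism types of arrays over $[j]$. By Ramsey's theorem, for each $j$ one of the given arrays has a homogeneous restriction to $j$ indices. By K\H{o}nig's lemma we can choose such types $\tau_1,\tau_2,\dots$ so that every restriction of $\tau_{j+1}$ to $j$ indices has type $\tau_j$. Giving every $j$-element subset of $\QQ$ the type $\tau_j$ defines the array.
\end{proof}

\section{The rank of homogeneous sequences}\label{sec:homogeneous}

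In this section we show that homogeneous sequences in $\cM$-matrices can interact, with each other or with a fixed set of columns, only in bounded rank.

\subsection{Linear orders of small width}
Given a sequence $v_1,\dots,v_p$ of distinct elements and a set $P$ of some of them, an \emph{exit} of $P$ is an index $i<p$ with $v_i\in P$ and $v_{i+1}\notin P$.

\begin{prop}\label{prop:exits}
Let $M$ be a matroid on $\{v_1,\dots,v_p\}$ with a $d$-decomposition, and let $m\in\NN$. If $p>(4m)^d$, then some set $P$ with $\lambda(P)\le d$ has at least $m$ exits.
\end{prop}

\begin{proof}
Suppose not. Consider an interval of the sequence that is contained in a part $X$ of $\cP_{j-1}$. Let $P$ be the union of a uniformly random set of parts of $\cP_j$ inside $X$, so that $\lambda(P)\le d$. If $v_i$ and $v_{i+1}$ lie in the interval but in different parts of $\cP_j$, then $i$ is an exit of $P$ with probability $1/4$. So there are fewer than $4m$ such indices $i$. Hence the interval has a subinterval, shorter by a factor of at most $4m$, that lies in one part of $\cP_j$. Starting from the whole sequence, we find a part of $\cP_d$ with at least $p/(4m)^d>1$ elements, a contradiction.
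\end{proof}

\begin{cor}\label{cor:exits}
For every $c\in\NN$ there is $d(c)\in\NN$ with the following property. Let $v_1,\dots,v_p$ be distinct elements of an $\cM$-matrix such that
\[
\lambda(\{v_1,\dots,v_i\},\{v_{i+1},\dots,v_p\})\le c\qquad\text{for all } i<p.
\]
If $p>(4m)^{d(c)}$, then these elements have a partition $(P,Q)$ with $\lambda(P,Q)\le d(c)$ such that $P$ has at least $m$ exits.
\end{cor}

\begin{proof}
The matroid on $\{v_1,\dots,v_p\}$ has branch-width at most $c$, as witnessed by a caterpillar, and it has no $M(F_{n+1})$-minor. Apply Theorem~\ref{thm:ghmo} and Proposition~\ref{prop:exits}.
\end{proof}

\subsection{Rows against columns}

\begin{lemma}\label{lem:offdiagonal}
There is $d_0\in\NN$ such that every homogeneous sequence $(b_t,e_t)_{t\in\NN}$ of rows $b_t$ and columns $e_t$ satisfies
\[
\rho(\{b_t\colon t\in I\},\{e_t\colon t\in J\})\le d_0
\]
for all disjoint finite sets $I,J\subseteq\NN$.
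\end{lemma}

\begin{proof}
We take $d_0:=d(2n)$. Each of the sequences $(b_t)$ and $(e_t)$ is constant or injective. If one of them is constant, the rank is at most one, so we assume that both are injective.

First suppose that $\max I<\min J$. If the rank were at least $n$, then by \ref{M1} there would be, for every $j\le n$, a non-singular pair of size $j$ whose rows have smaller indices than its columns. By homogeneity every such pair would be non-singular. Then $b_1,\dots,b_n,e_{n+1},\dots,e_{2n}$ would carry $U_{n,2n}$. So the rank is less than $n$ in this case, and similarly if $\max J<\min I$.

Consequently, every initial part of the sequence $b_1,e_2,b_3,e_4,\dots$ satisfies the hypothesis of Corollary~\ref{cor:exits} with $c=2n$. For any $m$ we obtain a partition $(P,Q)$ of a long initial part with $\lambda(P,Q)\le d_0$ and at least $2m$ exits. At least $m$ of these exits lead from a row to a column, or at least $m$ lead from a column to a row. Either way we find $m$ rows on one side of the partition and $m$ columns on the other whose indices alternate. By \ref{M3} they form a pair of rank at most $d_0$.

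Any disjoint finite sets $I$ and $J$ can be mapped into the indices of these rows and columns, respectively, by a single order-preserving map, provided that $m$ is large enough. The lemma follows by homogeneity.
\end{proof}

\begin{cor}\label{cor:triangular}
For every $m\in\NN$ there is $k\in\NN$ such that every triangular sequence of length $k$ in an $\cM$-matrix has a subsequence of length $m$ in which $b_i$ is adjacent to $e_j$ only for $i=j$.
\end{cor}

\begin{proof}
Otherwise Ramsey's theorem gives arbitrarily long sequences in which $b_i$ is adjacent to $e_j$ if and only if $i\ge j$. By Proposition~\ref{prop:homogenise} there is an infinite homogeneous sequence of this kind. Then $(b_2,e_1),(b_4,e_3),\dots$ is triangular, so its initial parts have unbounded rank. This contradicts Lemma~\ref{lem:offdiagonal}.
\end{proof}

\subsection{Connected sets against fixed columns}
The bound in the next lemma depends neither on the size of $U$ nor on that of the sets $K_t$. This will be essential in Section~\ref{sec:width}.

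\begin{lemma}\label{lem:hubs}
There is $h_0\in\NN$ with the following property. Let $U$ be a finite set of columns of an $\cM$-matrix, and let $K_1,K_2,\dots$ be disjoint finite sets of elements outside $U$ such that
\begin{enumerate}[label=(\roman*)]
\item each $K_t$ is connected in the fundamental graph, and there are no edges between distinct sets $K_t$, and
\item the sets $K_t\cup U$ can be enumerated so as to form a homogeneous sequence in which the elements of $U$ are constant entries.
\end{enumerate}
Then $\rho(R,U)<h_0$ for every finite set $R$ of rows in $\bigcup_tK_t$.
\end{lemma}

\begin{proof}
Let $k$ be given by Corollary~\ref{cor:triangular} for $m=n+1$, and set $h_0:=2n^2k$. Suppose that the conclusion fails. By \ref{M1} we may shrink $U$ so that $|U|=h_0$ and some set $R$ of rows in $\bigcup_tK_t$ has $\rho(R,U)=h_0$. Let $N$ be the matroid on the rows in $\bigcup_tK_t$ with rank function $\rho(\cdot,U)$. It has rank $h_0$.

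Choose corresponding elements $z_t\in K_t$. The \emph{level} of an element of $K_t$ is its distance from $z_t$ in the subgraph induced by $K_t$. Shortest paths are induced, so there are fewer than $2n$ levels. Enumerate the rows of $K_t$ as $b_1^t,\dots,b_q^t$ in order of non-decreasing level, in the same way for all $t$, and let $B_i:=\{b_i^t\colon t\in\NN\}$. By homogeneity, $N|B_i$ is uniform. Its rank is less than $n$, because its finite restrictions are minors of duals of matroids in $\cM$.

Choose sets $R_i\subseteq B_i$ successively so that $R_1\cup\dots\cup R_i$ is a base of $N|(B_1\cup\dots\cup B_i)$. Then $R:=R_1\cup\dots\cup R_q$ is a base of $N$, and more than $h_0/n=2nk$ of the sets $R_i$ are nonempty. So there is a set $L$ of $k$ indices $i$ with $R_i\ne\emptyset$ for which the rows $b_i^t$ all have the same level.

Fix $T$ with $R\subseteq K_1\cup\dots\cup K_T$. For $t>T$, let $D_i$ be the minimal subset of $R$ that spans $b_i^t$ in $N$. By homogeneity $D_i$ does not depend on $t$, and by construction $D_i\subseteq R_1\cup\dots\cup R_i$. As $N|B_i$ is uniform of finite rank, the rows $b_i^t$ with $t>T$ span $B_i$. For $i\in L$ they are therefore not spanned by $R_1\cup\dots\cup R_{i-1}$, and we can pick $u_i\in D_i\cap R_i$.

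Now pivot on $(R,U)$. The columns in $\bigcup_{t>T}K_t$ have no neighbours in $R$. By \ref{M2} and \ref{M4}, the pivot does not change the subgraph induced by $\bigcup_{t>T}K_t$. By \ref{M4}, the elements $u_i$ become columns, and for $t>T$ the row $b_j^t$ is adjacent to $u_i$ if and only if $u_i\in D_j$. In particular,
\begin{equation}\label{eq:triangle}
b_i^t\text{ is adjacent to }u_i,\qquad\text{and }b_j^t\text{ is not adjacent to }u_i\text{ for }j<i.
\end{equation}
So $(b_i^t,u_i)_{i\in L}$ is triangular. By the choice of $k$ there are $i_1<\dots<i_{n+1}$ in $L$ such that, for all $t>T$, the row $b_{i_x}^t$ is adjacent to $u_{i_y}$ only if $x=y$.

For $x\in[n]$ let $t:=T+x$, and let $H_x\subseteq K_t$ be the union of two shortest paths from $z_t$ to $b_{i_x}^t$ and to $b_{i_{x+1}}^t$. All other rows in $H_x$ have a smaller level, so by \eqref{eq:triangle} they are adjacent to no $u_i$ with $i\in L$. Thus $H_x$ is connected, and its neighbours among $u_{i_1},\dots,u_{i_{n+1}}$ are exactly $u_{i_x}$ and $u_{i_{x+1}}$. There are no edges between distinct sets $H_x$. In the subgraph induced by $H_1,\dots,H_n$ and $u_{i_1},\dots,u_{i_{n+1}}$, a shortest path from $u_{i_1}$ to $u_{i_{n+1}}$ therefore has at least $2n$ edges. This contradicts the definition of $\cM$.
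\end{proof}

\section{Small witnesses for connectivity}\label{sec:witness}

Tutte's theorem finds the connectivity between two sets in a small minor, but that minor may be far from a given base. In this section we show that in $\cM$ it can be found close to every base. The path in the following proof is a blocking sequence in the sense of~\cite{ggk}.

\begin{lemma}\label{lem:witness}
For every $h\in\NN$ there is $s\in\NN$ with the following property. Let $B$ be a base of $M\in\cM$, and let $X,Y$ be disjoint sets of $h$ elements with $\kappa_M(X,Y)\ge h$. Then there is a set $W\supseteq X\cup Y$ with $|W|\le s$ and $\kappa_{M_B[W]}(X,Y)\ge h$.
\end{lemma}

\begin{proof}
We start with $W:=X\cup Y$. It suffices to show that, as long as $j:=\kappa_{M_B[W]}(X,Y)$ is less than $h$, we can increase $j$ by adding to $W$ a number of elements that is bounded in terms of $h$.

By Theorem~\ref{thm:tutte}, applied to $M_B[W]$, there is a base $B'$ of $M$ that agrees with $B$ outside $W$ and for which $X$ has connectivity $j$ in $M_{B'}[X\cup Y]$. We have $M_{B'}[W']=M_B[W']$ for every $W'\supseteq W$. We may thus work with the matrix with respect to $B'$, in which $\lambda(X,Y)=j$.

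Let $(R_1,C_1)$ be a largest non-singular pair with rows in $X$ and columns in $Y$. Let $(R_2,C_2)$ be a largest one with rows in $Y$ and columns in $X$. Then $|R_1|+|R_2|=j$. Let $\rho_1$ and $\rho_2$ be obtained by pivoting on the first and on the second pair, respectively. We define a directed graph $D$ on the elements outside $R_1\cup C_1\cup R_2\cup C_2$. It has an edge from a row $u$ to a column $v$ if they are adjacent for $\rho_1$, and an edge from a column $u$ to a row $v$ if they are adjacent for $\rho_2$.

For disjoint sets $P\supseteq X$ and $Q\supseteq Y$, write $P':=P\cap V(D)$ and $Q':=Q\cap V(D)$. By \ref{M3} and \ref{M4},
\begin{equation}\label{eq:block}
\lambda(P,Q)=j+\rho_1(P'\cap B',Q'\setminus B')+\rho_2(Q'\cap B',P'\setminus B').
\end{equation}
In particular, $\lambda(P,Q)>j$ if and only if $D$ has an edge from $P$ to $Q$.

Since $\kappa_M(X,Y)>j$, there is a directed path from $X$ to $Y$ in $D$. Take a shortest one, and let $v_1,\dots,v_p$ be its inner vertices. Every partition of $X\cup Y\cup\{v_1,\dots,v_p\}$ that separates $X$ from $Y$ is crossed by an edge of this path in the direction from $X$ to $Y$. So adding $v_1,\dots,v_p$ to $W$ increases $j$. It remains to bound $p$.

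Let $(P,Q)$ be a partition of $\{v_1,\dots,v_p\}$. If $P=\{v_1,\dots,v_i\}$ with $1\le i<p$, then $v_iv_{i+1}$ is the only edge of $D$ from $P\cup X$ to $Q\cup Y$, as the path is shortest. Hence $\lambda(P,Q)\le j+1\le h$ by \eqref{eq:block}.

Now let $P$ be any set with at least $m$ exits. There is no edge from $v_i$ to $v_{i'+1}$ for $i'>i$. So the pairs $(v_i,v_{i+1})$, for the exits $i$ at which $v_i$ is a row, form a triangular sequence for $\rho_1$. The other exits give a triangular sequence for $\rho_2$ in reverse order. By \eqref{eq:block} we have $\lambda(P\cup X,Q\cup Y)\ge m$, and hence $\lambda(P,Q)\ge m-2h$.

Corollary~\ref{cor:exits} with $c=h$ and $m=d(h)+2h+1$ now gives $p\le(4m)^{d(h)}$.
\end{proof}

\section{Matroids of large branch-width}\label{sec:width}

We can now combine the results of the previous two sections.

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We may assume that $n\ge2$. By Proposition~\ref{prop:class} it suffices to show that $\cM$ has bounded branch-width. Suppose that it does not. Let $h:=2h_0$, where $h_0$ is given by Lemma~\ref{lem:hubs}, and let $s$ be given by Lemma~\ref{lem:witness} for this $h$.

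For every $N$, choose $M\in\cM$ with a set $\{z_1,\dots,z_N\}$ as in Theorem~\ref{thm:linked}, and choose a base $B$ of $M$. For a $2h$-element set $I\subseteq[N]$, let $X(I)$ and $Y(I)$ consist of the elements $z_i$ for the first $h$ and for the last $h$ indices $i\in I$, respectively. Then $\kappa_M(X(I),Y(I))\ge h$. Let $W(I)$ be the set provided by Lemma~\ref{lem:witness}. Enumerate it as $w_1(I),\dots,w_s(I)$, with repetitions if necessary, beginning with the elements $z_i$ for $i\in I$ in their order.

Proposition~\ref{prop:homogenise} turns these arrays into a homogeneous array over $\QQ$. We keep the notation and call the $2h$-element subsets of $\QQ$ \emph{tuples}. So we have distinct elements $z_q$ for $q\in\QQ$, and for every tuple $I$,
\begin{equation}\label{eq:linked}
\kappa(X(I),Y(I))\ge h\quad\text{in the matroid on }W(I).
\end{equation}
We write $I<I'$ if $\max I<\min I'$. A tuple is \emph{positive} or \emph{negative} if all its elements are.

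\begin{claim}\label{clm:flat}
There is a non-singular pair $(R_0,C_0)$, contained in finitely many sets $W(I)$ with $I$ negative, such that the following holds with $S:=R_0\cup C_0$. After pivoting on $(R_0,C_0)$, there is no edge between $W(I)\setminus S$ and $W(I')\setminus S$ for any positive tuples $I<I'$.
\end{claim}

\begin{proof}
Consider disjoint finite sets $\cI,\cJ$ of tuples such that $\cI\cup\cJ$ is totally ordered by $<$. Let $R(\cI)$ be the set of rows in $\bigcup_{I\in\cI}W(I)$, and let $C(\cJ)$ be the set of columns in $\bigcup_{I\in\cJ}W(I)$.

Extend $\cI\cup\cJ$ to an infinite sequence $I_1<I_2<\dots$ of tuples. For all $a,a'\in[s]$ the sequence $(w_a(I_t),w_{a'}(I_t))_{t\in\NN}$ is homogeneous. By Lemma~\ref{lem:offdiagonal} and subadditivity, $\rho(R(\cI),C(\cJ))\le s^2d_0$.

We can therefore choose $\cI$ and $\cJ$ so that this rank is maximum, and by homogeneity we can choose all their tuples negative. Let $(R_0,C_0)$ be a largest non-singular pair in $(R(\cI),C(\cJ))$.

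Let $I,I'$ be positive with $I<I'$ or $I'<I$. Let $b\in W(I)\setminus S$ be a row and $e\in W(I')\setminus S$ a column. Maximality, applied to $\cI+I$ and $\cJ+I'$, gives $\rho(R_0+b,C_0+e)=|R_0|$. By \ref{M4}, the elements $b$ and $e$ are not adjacent after the pivot.
\end{proof}

From now on we work in the pivoted matrix, and all tuples are positive. Let $G$ be its fundamental graph with $S$ removed. An order isomorphism between finite sets of positive rationals can be extended by the identity on the negative indices used for $S$. It therefore induces an isomorphism of the pivoted submatrices that fixes $S$ pointwise. This is what we mean by homogeneity below. In particular, $z_q\notin S$ for $q>0$.

For a tuple $I$ and $a\in[2h]$, let $A_a(I)$ be the vertex set of the component of $G[W(I)\setminus S]$ that contains $w_a(I)$.

\begin{claim}\label{clm:distinct}
The components $A_1(I),\dots,A_{2h}(I)$ are distinct.
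\end{claim}

\begin{proof}
Suppose that $A_a(I)=A_{a'}(I)$ for some $a<a'$. By homogeneity this holds for all tuples. For $t\in[2n+1]$ choose a tuple $I_t$ in the interval $(t-\frac13,t+\frac43)$ whose $a$-th element is $t$ and whose $a'$-th element is $t+1$. Then $G[W(I_t)\setminus S]$ contains a path $P_t$ from $z_t$ to $z_{t+1}$.

If $t'\ge t+2$, then $I_t<I_{t'}$, so by Claim~\ref{clm:flat} no vertex of $P_t$ is adjacent to a vertex of $P_{t'}$. The subgraph induced by all these paths is connected. Along any of its paths from $z_1$ to $z_{2n+2}$, the index of a path $P_t$ containing the current vertex changes by at most one in each step. A shortest such path therefore has at least $2n$ edges, contradicting the definition of $\cM$.
\end{proof}

Let $A(I):=A_1(I)\cup\dots\cup A_h(I)$. By Claim~\ref{clm:distinct}, this set contains $X(I)$ and avoids $Y(I)$. The pivot has not changed the matroid on $W(I)\cup S$, and this matroid has the one in \eqref{eq:linked} as a minor. So $A(I)$ has connectivity at least $h$ in it. All neighbours of $A(I)$ in $(W(I)\cup S)\setminus A(I)$ lie in $S$. By \ref{M2} and \ref{M3} we conclude that $\lambda(A(I),S)\ge h=2h_0$.

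Exchanging rows and columns if necessary, we may thus assume the following, where $U$ is the set of columns in $S$:
\begin{equation}\label{eq:large}
\text{for every tuple $I$, the rows in $A(I)$ have rank at least $h_0$ for $\rho(\cdot,U)$.}
\end{equation}

The set $A(I)$ is not connected, so Lemma~\ref{lem:hubs} does not apply to it. We obtain connected sets by letting a single element $z_t$ take all the positions $1,\dots,h$. For $a\in[h]$ fix a $2h$-element set $J_a\subseteq\QQ\cap(-\frac13,\frac13)$ whose $a$-th element is $0$. For $t\in\NN$ define
\[
K_t:=\bigcup_{a\in[h]}A_a(t+J_a).
\]
Each set in this union is connected and contains $z_t$, so $K_t$ is connected. By Claim~\ref{clm:flat} there are no edges between distinct sets $K_t$. They are also disjoint: either $K_t=\{z_t\}$ for all $t$, or every element of $K_t$ has a neighbour in $K_t$. By homogeneity, the sets $K_t\cup U$ form a homogeneous sequence in which the elements of $U$ are constant. Thus the hypotheses of Lemma~\ref{lem:hubs} hold.

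\begin{claim}\label{clm:span}
The rows in $\bigcup_tK_t$ have rank at least $h_0$ for $\rho(\cdot,U)$.
\end{claim}

\begin{proof}
The matroid with rank function $\rho(\cdot,U)$ has finite rank. So there is $T$ such that the set $R$ of rows in $K_1\cup\dots\cup K_T$ spans the rows of all the sets $K_t$. Let $I$ be a tuple with $\min I>T+1$, and let $a\in[h]$.

The rows in $A_a(T+1+J_a)\subseteq K_{T+1}$ are spanned by $R$. The map that fixes the indices used for $K_1,\dots,K_T$ and sends $T+1+J_a$ to $I$ in order is an order isomorphism. By homogeneity, the rows in $A_a(I)$ are spanned by $R$ too. As $a$ was arbitrary, $R$ spans the rows in $A(I)$, and the claim follows from \eqref{eq:large}.
\end{proof}

Claim~\ref{clm:span} contradicts Lemma~\ref{lem:hubs}, and the theorem is proved.
\end{proof}

Together with Theorem~\ref{thm:ghmo}, this settles the conjecture of DeVos, Kwon and Oum:

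\begin{cor}\label{cor:finite}
For every $n\in\NN$ there is $d\in\NN$ such that every finite matroid with neither $M(F_n)$ nor $U_{n,2n}$ as a minor has a $d$-decomposition.\qed
\end{cor}

\section{Characterisation via forbidden minors}\label{sec:infinite}

In this section matroids may be infinite, in the sense of Bruhn, Diestel, Kriesell, Pendavingh and Wollan~\cite{axioms}. They need not be finitary.

Connectivity is defined as by Bruhn and Wollan~\cite{bw}. Given a partition $(X,Y)$ of the ground set, take bases $B_X$ of $M|X$ and $B_Y$ of $M|Y$, and a base $B\subseteq B_X\cup B_Y$ of $M$. Then $\lambda(X):=|(B_X\cup B_Y)\setminus B|$, which is either finite or $\infty$. This value does not depend on the choices made, and it does not increase under taking minors~\cite{bw}. We also use that two bases with $B\setminus B'$ finite satisfy $|B\setminus B'|=|B'\setminus B|$~\cite{axioms}.

For a base $B$ and a finite set $F$, the minor $M_B[F]$ is defined as in Section~\ref{sec:prelims}.

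\begin{lemma}\label{lem:finitewitness}
Let $B$ be a base of a matroid $M$, and let $X\subseteq E(M)$ satisfy $\lambda(X)>d$. Then there is a finite set $F$ such that $X\cap F$ has connectivity greater than $d$ in $M_B[F]$.
\end{lemma}

\begin{proof}
Let $Y:=E(M)\setminus X$. Extend $B\cap X$ to a base $B_X$ of $M|X$, and $B\cap Y$ to a base $B_Y$ of $M|Y$. Since $\lambda(X)>d$, there are sets $C_X\subseteq B_X\setminus B$ and $C_Y\subseteq B_Y\setminus B$ with $|C_X|+|C_Y|=d+1$.

The independent set $(B\cap X)\cup C_X$ extends to a base of $M$ inside $B\cup C_X$. This base has the form $(B\setminus R_Y)\cup C_X$ with $R_Y\subseteq B\cap Y$ and $|R_Y|=|C_X|$. Define $R_X\subseteq B\cap X$ from $C_Y$ in the same way, and let $F:=R_X\cup R_Y\cup C_X\cup C_Y$. Then $(R_Y,C_X)$ and $(R_X,C_Y)$ are non-singular in $M_B[F]$, and \ref{M3} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
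\emph{\ref{main1} implies \ref{main2}.}
A $d$-decomposition of a matroid induces one of each of its minors. Order the elements of $M(F_n)$ along a fundamental graph that is a path, and those of $U_{n,2n}$ arbitrarily. In both cases a set with $m$ exits has connectivity at least $m$. For the fan this follows from \ref{M3}, since the two kinds of exits give triangular sequences. For $U_{n,2n}$ it follows from $\lambda(P)=\min\{|P|,2n-|P|\}$. By Proposition~\ref{prop:exits} with $m=d+1$, neither matroid has a $d$-decomposition once $2n-1>(4d+4)^d$.

\emph{\ref{main2} implies \ref{main1}.}
Let $d$ be given by Corollary~\ref{cor:finite}. Let $M$ be a matroid in the class, and fix a base $B$. For every finite set $F\subseteq E(M)$, the minor $M_B[F]$ has a $d$-decomposition. It has only finitely many, and each of them induces a $d$-decomposition of $M_B[F']$ for every $F'\subseteq F$.

By compactness there are partitions $\cP_0,\dots,\cP_d$ of $E(M)$ that induce a $d$-decomposition of $M_B[F]$ for every finite $F$. Each of them refines the previous one, $\cP_0$ has a single part, and $\cP_d$ consists of singletons. Let $X$ be a union of parts of $\cP_j$ inside one part of $\cP_{j-1}$. Then $X\cap F$ has connectivity at most $d$ in $M_B[F]$ for every finite $F$, so $\lambda(X)\le d$ by Lemma~\ref{lem:finitewitness}. Thus $M$ has branch-depth at most $d$.
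\end{proof}

It remains to justify the observation from which we started.

\begin{proof}[Proof of Proposition~\ref{prop:locfin}]
Let $N$ be a connected finitary matroid with at least two elements, let $e\in E(N)$, and let $C$ be a circuit through $e$. We show that every component $K$ of $N\setminus e$ meets the finite set $C$.

Suppose that $K\cap C=\emptyset$. Pick $f\in K$ and a circuit $C'$ through $e$ and $f$. By strong circuit elimination there is a circuit $C''\subseteq(C\cup C')-e$ through $f$. It lies in $K$ and hence avoids $C$. So $C''$ is a proper subset of $C'$, which is impossible. Thus $N\setminus e$ has only finitely many components.

In a normal spanning tree of $M$, the up-closure of an element $t$ carries a connected restriction $N$ of $M$. The up-closures of the children of $t$ are components of $N\setminus t$. Hence the tree is locally finite. So it is countable, and it is finite if its height is finite. Conversely, a countable connected finitary matroid has a normal spanning tree by \cite[Theorem~1.1]{con2}, because its ground set is a countable union of singletons and these are dispersed.
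\end{proof}

\section{Open problems}\label{sec:open}

Our proof passes through Ramsey's theorem and compactness, and it gives no reasonable dependence of the branch-depth on $n$.

\begin{problem}
Is the branch-depth of the matroids with neither $M(F_n)$ nor $U_{n,2n}$ as a minor bounded by a polynomial in $n$?
\end{problem}

Theorem~\ref{thm:width} is the consequence for fans of the grid conjecture of Johnson, Robertson and Seymour. Excluding a larger planar graph, we lose Lemma~\ref{lem:witness}, since blocking sequences can then be long. A natural next case is the following.

\begin{problem}
Does every matroid of sufficiently large branch-width have a minor isomorphic to $U_{n,2n}$, to the cycle matroid of the wheel of rank $n$, or to the whirl of rank $n$?
\end{problem}

Finally, normal spanning trees of infinite graphs usually have infinite height. Call a sequence $\cP_0,\cP_1,\dots$ of partitions of $E(M)$, each refining the previous one, an \emph{$\omega$-decomposition} if $\cP_0$ has a single part, every element eventually forms a part of its own, and for every part $X$ of any $\cP_{j-1}$ the unions of parts of $\cP_j$ inside $X$ have bounded connectivity. The existence of an $\omega$-decomposition is closed under minors and duality.

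\begin{problem}
What are the forbidden minors for the existence of an $\omega$-decomposition?
\end{problem}

\end{document}
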